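\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\mm}{\mathcal M}
\newcommand{\cc}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\tH}{\mathsf H}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\oA}{\bar{\mathsf A}}
\newcommand{\oB}{\bar{\mathsf B}}
\newcommand{\oD}{\bar{\mathsf D}}

\begin{document}

\title{Semigroups with almost linear Dehn functions\\ and slow machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
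We prove that Dehn functions of finitely presented semigroups have no gap above the linear function. For every unbounded non-decreasing recursive function $g$ we construct a finitely presented semigroup whose Dehn function is superlinear and is $O(ng(n))$. We also realize $n\log\log n$, $n\log^* n$, and $n^\alpha$ for all rational $\alpha>1$. All these semigroups embed in groups. The same examples show that there is no gap for the derivational complexity of finite rewriting systems.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\la X\mid R\ra$ be a finite presentation of a semigroup $S$. If words $u,v$ over $X$ are equal in $S$, let $\dist(u,v)$ be the least number of applications of defining relations needed to turn $u$ into $v$. The {\em Dehn function} of the presentation \cite{MO,Pr} is
$$\delta(n)=\max\{\dist(u,v): u=v \text{ in } S,\ |u|+|v|\le n\}.$$
We write $f_1\preceq f_2$ if $f_1(n)\le Cf_2(Cn)+Cn$ for some constant $C$ and all $n\in\N=\{1,2,\dots\}$. Two functions are {\em equivalent}, $f_1\simeq f_2$, if each is $\preceq$ the other. Up to equivalence, $\delta$ depends only on $S$.

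If every relation is given a direction, we get a {\em rewriting system}. Its {\em derivational complexity} $\dc(n)$ is the largest length of a directed derivation that starts with a word of length at most $n$. The system is {\em complete} if it has no infinite directed derivations and every word leads to a unique irreducible word.

A group with subquadratic Dehn function has linear Dehn function \cite{Gr,Ol,Bo}. Our goal is to show that no part of this gap survives for semigroups, even for subsemigroups of groups.

\begin{theorem}\label{main}
For every unbounded non-decreasing recursive function $g\colon\N\to\N$ there is a finitely presented semigroup whose Dehn function satisfies
$$\lim_{n\to\infty}\frac{\delta(n)}n=\infty,\qquad \delta(n)=O(ng(n)).$$
Each of the functions
$$n\log^*n,\qquad n\log\log n,\qquad n(\log n)^{1/k}\ \ (k\in\N),\qquad n^\alpha\ \ (\alpha\in\mathbb Q,\ \alpha>1)$$
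is equivalent to the Dehn function of a finitely presented semigroup.

All these semigroups can be chosen to embed in groups, and to be given by finite complete rewriting systems whose derivational complexity is equivalent to the Dehn function.
\end{theorem}

\begin{rk}
Here $\log^*n$ is the number of times one has to apply $\log_2$ to $n$ to get a number not exceeding $1$. The word ``recursive'' cannot be omitted from the theorem (Proposition \ref{nonrec}). Adjoining an identity gives the same results for monoids.
\end{rk}

Birget \cite{Bi} related Dehn functions of semigroups to the running time of Turing machines, with a quadratic loss. Below $n^2$ little was known. Repeev \cite{Re} showed that the gap theorem for groups fails for semigroups, by constructing a semigroup with Dehn function $n\log n$. As far as we know, this was the smallest superlinear example. It left open whether semigroups have a narrower gap of their own. One could expect such a gap, because a deterministic one-tape Turing machine that works in time $o(n\log n)$ recognizes a regular language.

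More is known about derivational complexity. Kobayashi \cite{Ko} realized many functions growing at least quadratically. Talambutsa \cite{Ta} realized $n^\alpha$ for many $\alpha\in(1,2)$, as well as $n\log\log n$ and $n\log^*n$, and pointed out that these examples suggest that there is no gap above $n$. Theorem \ref{main} confirms this. Results on derivational complexity do not automatically carry over to Dehn functions, since allowing the rules to be used in both directions can change the growth rate \cite{Re}. We do not give a description of all subquadratic Dehn functions of semigroups.

The semigroups are built from machines. A machine is stored in a block of equal letters, and each of its steps shrinks the block at least by half. So a block of length $n$ allows only about $\log n$ steps, whose total cost is linear. At certain marked steps the head also crosses a second block, which does not shrink. The Dehn function is then $n$ times the number of marked steps, and a slow machine makes this number grow as slowly as we wish.

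Several ingredients are known. Storing counters as exponents of primes is due to Minsky \cite{Mi}, and machines that multiply an integer by fractions are due to Conway \cite{Co}. Ol'shanskii and Sapir \cite{OS} made every step of a given machine exponentially expensive in order to put a logarithmic factor into the Dehn function of a group. Separate alphabets on the two sides of a head, and geometric shrinking of a word, are familiar devices in string rewriting. The HNN extension in Section \ref{embed} is similar to those that Aanderaa and Cohen \cite{AC} associate with modular machines.

The paper is organized as follows. Section \ref{why} explains the hypothesis on $g$ and the main obstacle. In Section \ref{machines} we define fraction machines and construct the ones we need. In Section \ref{props} we associate a semigroup $S(\mm)$ with a machine $\mm$, describe its derivations, and embed it in a group. The upper bound for the Dehn function is proved in Section \ref{upper}. Section \ref{lower} contains the matching lower bound and finishes the proof of Theorem \ref{main}.

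\section{Why recursive functions?}\label{why}

There are only countably many finite presentations, and this by itself produces a gap.

\begin{prop}\label{nonrec}
There is an unbounded non-decreasing function $g\colon\N\to\N$ such that no Dehn function of a finitely presented semigroup satisfies both $\delta(n)/n\to\infty$ and $\delta(n)=O(ng(n))$.
\end{prop}

\proof List the Dehn functions $\delta_1,\delta_2,\dots$ of finite presentations for which $\delta_j(n)/n\to\infty$. Choose $n_1<n_2<\dots$ so that $\delta_j(n)\ge i^2n$ whenever $j\le i$ and $n\ge n_i$. Put $g(n)=i$ for $n_i\le n<n_{i+1}$, and $g(n)=1$ for $n<n_1$. Then $\delta_j(n)/(ng(n))\to\infty$ for every $j$. \endproof

Thus the gap problem is a question about effectively given bounds.

\begin{rk}
The following comment is not used in the proofs. It is tempting to convert a word of length $n$ into the binary notation for $n$, and then to run a machine for $ng(n)$ steps. This fails because the Dehn function takes all words into account, including the intermediate ones. Some of those would have logarithmic length and would be very far apart. Words that describe no legitimate stage of a computation, and words with many heads, count too. This is why all estimates in the next section are proved for computations that start from an arbitrary configuration.
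\end{rk}

\section{Machines}\label{machines}

\subsection{Fraction machines}

\begin{df}
A {\em fraction machine} $\mm$ consists of a finite set of {\em states}, an integer $Q\ge2$ called the {\em modulus}, a finite set $\Theta$ of {\em instructions}, and a non-empty set of {\em marked} instructions in $\Theta$. An instruction is a quadruple $\theta=(s,r,s',P)$. Here $s,s'$ are states, $r$ and $P$ are integers with $1\le r\le Q$ and $P\ge1$, and
$$r'=rP/Q$$
is required to be an integer. Thus $1\le r'\le P$. Different instructions must have different pairs $(s,r)$.

A {\em configuration} is a pair $(s,N)$ where $s$ is a state and $N\in\N$. The instruction $\theta$ takes $(s,Qk+r)$ to $(s',Pk+r')$ for every integer $k\ge0$. In other words, it multiplies $N$ by $P/Q$.
\end{df}

The letters $s,r,s',P,r'$ will refer to the instruction under discussion. To describe a machine we use phrases such as ``in state $s$, if $N$ is divisible by $D$, multiply by $\rho$ and go to $s'$''. This stands for the instructions $(s,r,s',\rho Q)$ with $D\mid r$. In all such phrases the condition depends only on $N$ modulo $Q$, and it ensures that $\rho N$ is an integer.

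A {\em computation} of {\em length} $m\ge 0$ is a sequence
$$(s_0,N_0)\to(s_1,N_1)\to\dots\to(s_m,N_m)$$
in which every step applies an instruction. Its {\em area} is $N_0+\dots+N_m$. It is {\em maximal} if no instruction applies to $(s_m,N_m)$.

\begin{df}
The machine is {\em tame} if there is a constant $C_1$ such that $m\le C_1N_0$ for every computation, and $N_m\le C_1N_0$ for every maximal computation. For a tame machine, let $A(n)$ be the largest area, and $\kappa(n)$ the largest number of marked steps, of a computation with $N_0\le n$.
\end{df}

Both functions are non-decreasing, and $A(n)\ge n$.

\begin{lemma}\label{super}
If $1\le n'\le n$, then $A(n')\le\frac{n'}{n}A((Q+1)n)$.
\end{lemma}

\proof Choose an integer $c\equiv1\pmod Q$ with $n/n'\le c\le n/n'+Q$. Multiplying all numbers in a computation by $c$ does not change their residues, so it gives a computation again. Since $cn'\le(Q+1)n$, we get $cA(n')\le A((Q+1)n)$. \endproof

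\subsection{Counter machines with a limited number of steps}

A {\em counter machine} has finitely many states and finitely many counters, which hold non-negative integers. Every state is either halting or carries one of the following commands:
\begin{itemize}
\item add $1$ to the $i$-th counter and go to $s'$;
\item if the $i$-th counter is positive, subtract $1$ from it and go to $s'$; otherwise go to $s''$.
\end{itemize}
Every recursive function is computed by such a machine \cite{Mi}.

Suppose that a non-empty set of non-halting states is {\em marked}. Call a step marked if it is made from a marked state. Let $\tau(t)$ be the largest number of marked steps in a run of at most $t$ steps. The run may start in any state and with any values of the counters. Cutting a run in two shows that
\begin{equation}\label{subadd}
\tau(t_1+t_2)\le\tau(t_1)+\tau(t_2),\qquad \tau(t)\le t .
\end{equation}

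\begin{lemma}\label{encode}
For every counter machine with marked states there are a tame fraction machine and a constant $b$ such that $A(n)\le2n$ and
$$\kappa(n)\le\tau(\lfloor\log_2n\rfloor)\le b(\kappa(n)+1)\qquad (n\in\N).$$
\end{lemma}

\proof Assign distinct odd primes $p_1,\dots,p_l$ to the counters. Let $E$ be a power of $2$ with $E\ge2\max p_i$, and put $Q=Ep_1\cdots p_l$. The fraction machine has the same states as the counter machine. The exponent of $p_i$ in $N$ represents the $i$-th counter. No instruction applies unless $E\mid N$.

If $E\mid N$, a command of the first kind multiplies $N$ by $p_i/E$. A command of the second kind multiplies $N$ by $1/(Ep_i)$ and goes to $s'$ if $p_i\mid N$. Otherwise it multiplies $N$ by $1/E$ and goes to $s''$. The instructions that come from marked states are marked.

Every step at least halves $N$. Hence a computation with $N_0\le n$ has length at most $\log_2n$ and area at most $2n$, and the machine is tame. Every computation represents a run of the counter machine, so $\kappa(n)\le\tau(\lfloor\log_2n\rfloor)$.

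Conversely, consider a run of at most $t$ steps with initial counter values $c_i$. A counter that starts with value at least $t$ cannot be found empty during this run. So replacing $c_i$ by $\min(c_i,t)$ does not change the sequence of states, and we may assume $c_i\le t$. The fraction machine started with $N=E^t\prod p_i^{c_i}\le Q^t$ reproduces the run. Thus $\kappa(Q^t)\ge\tau(t)$.

Now let $t=\lfloor\log_Qn\rfloor$ and $b=\lceil\log_2Q\rceil$. Then $\log_2n\le b(t+1)$, and (\ref{subadd}) gives
$$\tau(\lfloor\log_2n\rfloor)\le b(\tau(t)+1)\le b(\kappa(n)+1).$$ \endproof

\subsection{Making the marked steps rare}

Let $\cc$ be a counter machine with a chosen start state. Let $T(c)\le\infty$ be the number of steps it makes when started with $c\in\N$ in the first counter and with the other counters empty.

\begin{lemma}\label{delay}
One can construct a counter machine $\cc^+$ with one marked state, and an integer $K$, with the following properties.
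\begin{enumerate}
\item[(a)] If a run of $\cc^+$ has $j+1$ marked steps, then for some $c_0\ge0$ its length is at least $\sum_{c=c_0+1}^{c_0+j}(T(c)+c)$.
\item[(b)] If $\Sigma=\sum_{c=1}^j(T(c)+c)$ is finite, then $\tau(K\Sigma)\ge j$.
\end{enumerate}
\end{lemma}

\proof Add to $\cc$ a main counter and an auxiliary counter. The machine $\cc^+$ repeats the following cycle.
\begin{enumerate}
\item Add $1$ to the main counter. This is the marked step.
\item Empty all the other counters.
\item Using the auxiliary counter, copy the main counter to the first counter of $\cc$, and restore the main counter.
\item Run $\cc$ from its start state. If it halts, begin a new cycle.
\end{enumerate}
Whatever the initial configuration, the part of a run between two consecutive marked steps is a complete cycle. If the main counter equals $c$ after stage 1, stages 3 and 4 take at least $c+T(c)$ steps. The value of $c$ grows by $1$ from one cycle to the next. This proves (a).

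For (b), start in the marked state with empty counters. At the end of the $c$-th cycle the counters of $\cc$ hold at most $c+T(c)$ in total. This bounds the cost of stage 2 in the next cycle, up to a constant. Stage 3 of the $c$-th cycle takes $O(c)$ steps. So the first $j$ cycles take at most $K\Sigma$ steps, for a constant $K$. \endproof

\subsection{Machines of polynomial area}

\begin{lemma}\label{poly}
For every rational $\alpha>1$ there is a tame fraction machine with $A(n)\simeq n^\alpha$ and $\kappa(n)\le1$.
\end{lemma}

\proof Write $\alpha=a/b$ with integers $a>b\ge1$. Put $q=2^b+1$, so that $q$ is odd and $2^b<q<2^a$. The modulus is $2^bq$, and there are three states.
\begin{itemize}
\item State 1: if $2^b\mid N$, multiply by $q/2^b$ and stay. Otherwise keep $N$ and go to state 2. The latter instructions are the marked ones.
\item State 2: if $q\mid N$, multiply by $2^a/q$ and stay. Otherwise keep $N$ and go to state 3.
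\item State 3: if $N$ is even, multiply by $1/2$ and stay. Otherwise no instruction applies.
\end{itemize}
Clearly $\kappa(n)\le1$. Write $N_0=2^xq^yc$, where $c$ is odd and $q\nmid c$. The largest number $N_*$ in the maximal computation from $(1,N_0)$, $(2,N_0)$ or $(3,N_0)$ is, respectively,
$$2^{(x\bmod b)+a\lfloor x/b\rfloor+ay}\,c,\qquad 2^{x+ay}c,\qquad N_0 .$$
Since $2^a=(2^b)^\alpha<q^\alpha$, in each case $N_*\le N_0^\alpha$.

Apart from at most two changes of state, each step up to $N_*$ multiplies $N$ by at least $\min(q/2^b,2^a/q)>1$, and each later step halves $N$. So the area is $O(N_*)$ and the length is $O(1+\log N_*)$. The last number is $c$ or $q^yc$, which is at most $N_0$. Thus the machine is tame and $A(n)=O(n^\alpha)$. The computation from $(1,2^{bk})$ reaches $2^{ak}$, which gives the lower bound. \endproof

\section{Properties of the semigroup $S(\mm)$}\label{props}

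In this section $\mm$ is an arbitrary fraction machine.

\subsection{The presentation}

Every generator has a {\em type} $\mathsf X\to\mathsf Y$, like an edge of a directed graph. The vertices of this graph are the {\em left} vertices $\tH$, $\tB$ and $\tA_s$ (one for each state $s$), and the {\em right} vertices $\oA,\oB,\oD$. For all states $s$ and instructions $\theta=(s,r,s',P)$ we take the following generators, where $m_\theta$ is present only for marked $\theta$:
$$\begin{array}{ll}
\text{left letters:}& h_\theta\colon\tH\to\tH,\quad e_s\colon\tH\to\tA_s,\quad a_s\colon\tA_s\to\tA_s,\\
& m_\theta\colon\tA_s\to\tB,\quad b_\theta\colon\tB\to\tB;\\[2pt]
\text{heads:}& x_s,\,y_\theta\colon\tA_s\to\oA,\quad z,\,z'\colon\tB\to\oB;\\[2pt]
\text{right letters:}& \bar a\colon\oA\to\oA,\quad \bar m\colon\oA\to\oB,\quad \bar b_\theta\colon\oB\to\oB,\\
& \bar f\colon\oB\to\oD,\quad \bar d\colon\oD\to\oD.
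\end{array}$$
The semigroup $S(\mm)$ is defined by the relations below. We direct them from left to right.
$$\begin{array}{lrcll}
(R_1)& x_s\bar a^{Q}&=&a_sx_s,\\
(R_2)& x_s\bar a^{r-1}\bar m&=&y_\theta\bar a^{r'-1}\bar m\bar b_\theta&(\theta\text{ not marked}),\\
(R_3)& x_s\bar a^{r-1}\bar m&=&m_\theta z&(\theta\text{ marked}),\\
(R_4)& z\bar b_\theta&=&b_\theta z,\\
(R_5)& z\bar f&=&z'\bar f\bar d,\\
(R_6)& b_\theta z'&=&z'\bar b_\theta,\\
(R_7)& m_\theta z'&=&y_\theta\bar a^{r'-1}\bar m\bar b_\theta&(\theta\text{ marked}),\\
(R_8)& a_sy_\theta&=&y_\theta\bar a^{P},\\
(R_9)& e_sy_\theta&=&h_\theta e_{s'}x_{s'}.
\end{array}$$

Informally, $x_s$ moves right and divides the number of $a$-letters by $Q$, and $y_\theta$ returns and multiplies it by $P$. For a marked instruction, the heads $z,z'$ make a trip across the $b$-letters in between. The letters $h_\theta,\bar b_\theta,\bar d$ that are emitted at the turns make the process reversible.

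We write $u\Rightarrow v$ if $v$ is obtained from $u$ by zero or more directed applications of the relations.

\subsection{Derivations}

A non-empty word is {\em admissible} if it is a path in the graph of types. Its type is $\mathsf X\to\mathsf Y$, where $\mathsf X,\mathsf Y$ are the ends of the path. The heads are the only edges from left vertices to right vertices, and there are no edges back. So an admissible word contains at most one head. Every non-empty word is uniquely a product of maximal admissible subwords, which we call its {\em blocks}.

The two sides of each relation are admissible, have the same type, and contain one head each. Hence an application of a relation, in either direction, changes only one block, and it preserves the decomposition into blocks and their types. This gives the first lemma.

\begin{lemma}\label{blocks}
Words $u,v$ with blocks $u_1,\dots,u_k$ and $v_1,\dots,v_l$ are equal in $S(\mm)$ if and only if $k=l$ and $u_i=v_i$ in $S(\mm)$ for all $i$. Equal admissible words have the same type. A word without a head is equal to no other word.
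\end{lemma}

\begin{lemma}\label{det}
An admissible word admits at most one directed application of a relation, and at most one application in the opposite direction. Consequently, if admissible words $u,v$ are equal in $S(\mm)$, then $u\Rightarrow v$ or $v\Rightarrow u$.
\end{lemma}

\proof Every application involves the unique head. Consider the left sides of the relations.
\begin{itemize}
\item For $x_s$, they are $x_s\bar a^Q$ and the words $x_s\bar a^{r-1}\bar m$ with $r-1<Q$. Each $r$ occurs at most once.
\item For $z$, they are distinguished by the next letter.
\item For $z'$ and $y_\theta$, they are distinguished by the preceding letter.
\end{itemize}
Now consider the right sides.
\begin{itemize}
\item For $x_s$, they are $a_sx_s$ and words $h_\theta e_sx_s$ with different $\theta$.
\item For $z$, they are distinguished by the preceding letter, and for $z'$ by the next letter.
\item For $y_\theta$, they are $y_\theta\bar a^P$ and $y_\theta\bar a^{r'-1}\bar m\bar b_\theta$, where $r'-1<P$. Each occurs in exactly one relation.
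\end{itemize}
In each case at most one of the listed words can occur at the head. So the words equal to $u$ form a connected directed graph in which all in-degrees and out-degrees are at most $1$. \endproof

\begin{lemma}\label{cancel}
Let $u,v$ be non-empty words and $p,q$ possibly empty words. If $puq$ and $pvq$ are admissible and equal in $S(\mm)$, then $u=v$ in $S(\mm)$.
\end{lemma}

\proof It suffices to cancel one letter $g$. Suppose that $gu=gv$. By Lemma \ref{det} we may assume $gu\Rightarrow gv$. Arrange the first letters of the sides of the relations in three levels:
$$\{x_s,\,z,\,e_s\}<\{a_s,\,m_\theta,\,b_\theta\}<\{y_\theta,\,z',\,h_\theta\}.$$
In each of $(R_1)$--$(R_9)$, the first letter of the right side is on a higher level than that of the left side. Since the derivation starts and ends with the same first letter, none of its steps involves the first letter. So $u\Rightarrow v$.

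Cancellation on the right is proved in the same way, using the following levels for the last letters:
$$\{y_\theta,\,z',\,\bar m,\,\bar f\}<\{\bar a,\,\bar b_\theta\}<\{x_s,\,z,\,\bar d\}.$$ \endproof

An admissible word of type $\tH\to\oD$ is called {\em full}. Every vertex can be reached from $\tH$ in at most four edges; for $\tB$ this uses the existence of a marked instruction. Also $\oD$ can be reached from every vertex in at most four edges. So every admissible word $u$ is contained in a full word $puq$, where $|p|,|q|\le4$ and $p,q$ depend only on the type of $u$.

A {\em standard} word is a full word of the form
$$W(U,s,N,V,j)=U\,e_sx_s\bar a^{N-1}\bar m\,V\,\bar f\bar d^{\,j},$$
where $N\ge1$, $j\ge0$, the word $U$ consists of $h$-letters, and $V$ consists of $\bar b$-letters.

\begin{lemma}\label{step}
Let $N=Qk+r$ with $1\le r\le Q$. If an instruction $\theta$ takes $(s,N)$ to $(s',N')$, then
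$$W(U,s,N,V,j)\Rightarrow W(Uh_\theta,s',N',\bar b_\theta V,j+\epsilon),$$
where $\epsilon=1$ if $\theta$ is marked and $\epsilon=0$ otherwise. This derivation has length
$$2(k+1)+\epsilon(2|V|+2).$$
If no instruction applies to $(s,N)$, the directed derivation from $W(U,s,N,V,j)$ stops after $k$ steps. In both cases $N/Q\le k+1\le N$.
\end{lemma}

\proof Apply $(R_1)$ $k$ times. The head is now followed by $\bar a^{r-1}\bar m$. If there is no instruction for $(s,r)$, the derivation stops. If $\theta$ is not marked, apply $(R_2)$. If it is marked, apply $(R_3)$, then $(R_4)$ $|V|$ times, then $(R_5)$, then $(R_6)$ $|V|$ times, and then $(R_7)$. Finally apply $(R_8)$ $k$ times and $(R_9)$ once. The number of letters $\bar a$ becomes $Pk+r'-1=N'-1$. \endproof

Let $C_0$ be the maximum of $Q$ and of the numbers $P$ in all instructions.

\begin{lemma}\label{standard}
For every full word $w$ there is a standard word $W=W(U,s,N,V,j)$, with $N\le C_0|w|$ and $|V|\le|w|$, such that either $W\Rightarrow w$, or $w\Rightarrow W$ in at most $2|w|$ steps.
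\end{lemma}

\proof There are three cases, according to the head of $w$.

If $w=Ue_sa_s^kx_s\bar a^l\bar mV\bar f\bar d^j$, then $W(U,s,Qk+l+1,V,j)\Rightarrow w$ by $(R_1)$.

If $w=Ue_sa_s^ky_\theta\bar a^l\bar mV\bar f\bar d^j$, then $k$ applications of $(R_8)$ and one of $(R_9)$ give a standard word with $N=Pk+l+1$.

Otherwise $w=Ue_sa_s^km_\theta V_1ZV_2\bar f\bar d^j$, where $Z\in\{z,z'\}$, $V_1$ consists of $b$-letters, and $V_2$ consists of $\bar b$-letters. Relations $(R_4)$--$(R_9)$ lead to a standard word in at most $|V_1|+2|V_2|+k+3\le2|w|$ steps. For that word $N=Pk+r'$ and $|V|=|V_1|+|V_2|+1$. \endproof

\subsection{An embedding in a group}\label{embed}

Let $F$ be the free group on a letter $\xi$ and on letters $\sigma_s$, one for each state. Let $\Gamma$ be the multiple HNN extension of $F$ with stable letters $\theta\in\Theta$ and relations
\begin{equation}\label{hnn}
\theta\,\xi^P\,\theta\iv=\xi^Q,\qquad \theta\,\sigma_{s'}\xi^{r'}\,\theta\iv=\sigma_s\xi^r .
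\end{equation}
The associated subgroups $\la\xi^P,\sigma_{s'}\xi^{r'}\ra$ and $\la\xi^Q,\sigma_s\xi^r\ra$ are free on the indicated pairs, because the two elements of a pair do not commute.

We use the normal form theorem for HNN extensions \cite[Chapter IV, \S2]{LS}. It says that the base group embeds, and that two products without pinches which represent the same element have the same sequence of stable letters and signs. A {\em pinch} is a subproduct $\theta^{\pm1}f\theta^{\mp1}$ with $f$ in the corresponding associated subgroup.

Define $\psi$ on the generators of $S(\mm)$, with values in $\Gamma$, by
$$\begin{array}{lll}
\psi(\bar a)=\psi(\bar m)=\xi,&\psi(x_s)=\sigma_s,&\psi(a_s)=\sigma_s\xi^Q\sigma_s\iv,\\
\psi(h_\theta)=\theta,&\psi(y_\theta)=\theta\sigma_{s'},&\psi(m_\theta)=\sigma_s\xi^r,\\
\psi(b_\theta)=\psi(\bar b_\theta)=\theta\iv,
\end{array}$$
and let $\psi$ send $e_s,z,z',\bar f,\bar d$ to $1$. Relations $(R_2)$ and $(R_7)$ become the second relation in (\ref{hnn}). That relation also gives $\theta\sigma_{s'}=\sigma_s\xi^r\theta\xi^{-r'}$, and therefore
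$$\psi(a_sy_\theta)=\sigma_s\xi^{r}\xi^Q\theta\xi^{-r'}=\sigma_s\xi^r\theta\xi^{-r'}\xi^P=\psi(y_\theta\bar a^P).$$
This is $(R_8)$. The remaining relations are immediate, so $\psi$ is a homomorphism.

We also need a homomorphism $\nu\colon S(\mm)\to\Z$. Put $\nu(\bar d)=1$ and $\nu(z')=-1$. Put $\nu(y_\theta)=\nu(h_\theta)=-1$ for marked $\theta$, and let $\nu$ vanish on all other generators. Each relation is preserved. Let
$$\chi=(\psi,\nu)\colon S(\mm)\to\Gamma\times\Z .$$

\begin{lemma}\label{separate}
If admissible words $u,v$ have the same type and $\chi(u)=\chi(v)$, then $u=v$ in $S(\mm)$.
\end{lemma}

\proof By Lemma \ref{cancel} we may extend $u$ and $v$ by the same words on the left and on the right. So we may assume that they are full and then, by Lemma \ref{standard}, that they are standard. Multiplying both by a large power of $\bar d$, we may also assume that each of them has the form $W(U,s_1,N,V,j)$ with $j\ge|U|$.

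For such a word let $U=h_{\theta_1}\cdots h_{\theta_m}$ and $V=\bar b_{\eta_1}\cdots\bar b_{\eta_l}$. Its image under $\psi$ is
\begin{equation}\label{image}
\theta_1\cdots\theta_m\,(\sigma_{s_1}\xi^N)\,\eta_1\iv\cdots\eta_l\iv .
\end{equation}
Suppose that this product has a pinch. Then $\theta_m$ and $\eta_1$ are the same instruction $\theta=(s,r,s',P)$, and $\sigma_{s_1}\xi^N\in\la\xi^P,\sigma_{s'}\xi^{r'}\ra$. Replace $\sigma_{s'}$ by $\sigma_{s'}\xi^{r'}$ in the basis of $F$. In the new basis we see that this membership means $s_1=s'$ and $N\equiv r'\pmod P$.

Since $N\ge1$ and $r'\le P$, we have $N=Pk+r'$ with $k\ge0$. Also $j\ge m\ge1$. By Lemma \ref{step}, our word is derived from a standard word for the configuration $(s,Qk+r)$. In that word $U$ is shorter by one letter and $j$ is smaller by at most $1$, so the inequality $j\ge|U|$ is preserved.

Repeating this, we may assume that the products (\ref{image}) for $u$ and $v$ have no pinches. By the normal form theorem, $u$ and $v$ then have the same $U$ and the same $V$. After cancelling the stable letters we find that they have the same element $\sigma_{s_1}\xi^N$ of $F$, hence the same $s_1$ and $N$. Finally, $\nu(u)=\nu(v)$ shows that they have the same $j$. \endproof

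\begin{prop}\label{group}
The semigroup $S(\mm)$ embeds in a group.
\end{prop}

\proof Let $G$ be the free product of $\Gamma\times\Z$ and the free group on letters $k_{\mathsf X}$, one for each vertex $\mathsf X$. Send a generator $g$ of type $\mathsf X\to\mathsf Y$ to $k_{\mathsf X}\iv\chi(g)k_{\mathsf Y}$. The same formula then holds for every admissible word, so we obtain a homomorphism $S(\mm)\to G$. A word with blocks $w_i\colon\mathsf X_i\to\mathsf Y_i$, $1\le i\le l$, is sent to
\begin{equation}\label{free}
k_{\mathsf X_1}\iv\chi(w_1)k_{\mathsf Y_1}\cdots k_{\mathsf X_l}\iv\chi(w_l)k_{\mathsf Y_l}.
\end{equation}

No $k$-letters cancel in (\ref{free}). Indeed, $\mathsf Y_i\ne\mathsf X_{i+1}$ because the blocks are maximal. If $\mathsf X_i=\mathsf Y_i$, then $w_i$ has no head, so $w_i\ne w_i^2$ in $S(\mm)$, and $\chi(w_i)\ne1$ by Lemma \ref{separate}.

Hence the element (\ref{free}) determines $l$, the types of the blocks, and the elements $\chi(w_i)$. By Lemma \ref{separate} it determines each block as an element of $S(\mm)$. \endproof

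\section{The upper bound for the Dehn function}\label{upper}

From now on $\mm$ is tame. We write $\delta$ and $\dc$ for the Dehn function and the derivational complexity of the system $(R_1)$--$(R_9)$.

\begin{lemma}\label{up}
The rewriting system is complete, and there is a constant $C$ such that
$$\delta(n)\le2\dc(n)\le C\bigl(A(Cn)+n\kappa(Cn)\bigr).$$
\end{lemma}

\proof For an admissible word $w$, let $t(w)\le\infty$ be the length of the maximal directed derivation from $w$. This derivation is unique by Lemma \ref{det}.

{\bf Step 1.} Let $W=W(U,s,N,V,j)$ be standard. The maximal computation from $(s,N)$ has length at most $C_1N$, and each of its steps adds one letter to $V$. By Lemma \ref{step},
\begin{equation}\label{tW}
t(W)\le2A(N)+\kappa(N)\bigl(2|V|+2C_1N+2\bigr).
\end{equation}

{\bf Step 2.} Let $w$ be admissible of length $n$. Extend it to a full word $pwq$ of length at most $n+8\le9n$. Every directed derivation from $w$ can be carried out inside $pwq$, so $t(w)\le t(pwq)$. By Lemmas \ref{det} and \ref{standard},
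$$t(pwq)\le18n+t(W)$$
for a standard word $W$ with $N\le9C_0n$ and $|V|\le9n$. Using (\ref{tW}) and $A(n)\ge n$, we get
\begin{equation}\label{tw}
t(w)\le C_2\bigl(A(C_2n)+n\kappa(C_2n)\bigr)
\end{equation}
for an integer $C_2$ that depends only on $\mm$.

{\bf Step 3.} Let $w$ be any word of length $n$, with blocks $w_i$ of lengths $n_i$. A directed derivation from $w$ consists of interleaved derivations from the blocks. So every maximal one has length $\sum t(w_i)$, and they all end with the same irreducible word. Thus the system is complete. By Lemma \ref{super} and the monotonicity of $\kappa$,
$$\sum_iA(C_2n_i)\le A((Q+1)C_2n),\qquad \sum_in_i\kappa(C_2n_i)\le n\kappa(C_2n).$$
Together with (\ref{tw}), this proves the bound for $\dc(n)$.

Two words that are equal in $S(\mm)$ lead to the same irreducible word. Therefore $\delta(n)\le2\dc(n)$. \endproof

\section{Completing the proof}\label{lower}

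\begin{lemma}\label{exact}
For a tame fraction machine, $\delta(n)\simeq\dc(n)\simeq A(n)+n\kappa(n)$.
\end{lemma}

\proof In view of Lemma \ref{up}, it suffices to prove the lower bound for $\delta$. Consider a maximal computation $(s_0,N_0)\to\dots\to(s_m,N_m)$ with $N_0\le n$ and with $j$ marked steps. Take any word $V$ of length $n$ in the $\bar b$-letters, and let $u=W(\emptyset,s_0,N_0,V,0)$. Lemma \ref{step} gives a directed derivation from $u$ to a word
$$v=W(U,s_m,N_m,V',j),\qquad |U|=m,\quad |V'|=n+m .$$
By tameness, $|u|+|v|\le C_3n$ for a constant $C_3$.

By Lemma \ref{det} and termination, the words equal to $u$ form a directed path. So $\dist(u,v)$ equals the length of this derivation. Hence
$$\delta(C_3n)\ge\dist(u,v)\ge\frac2Q(N_0+\dots+N_{m-1})+2nj .$$
Each of the maxima $A(n)$ and $\kappa(n)$ is attained on a maximal computation, and $N_m\le C_1n$. So $A(n)\preceq\delta(n)$ and $n\kappa(n)\preceq\delta(n)$. \endproof

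{\em Proof of Theorem \ref{main}.} We use semigroups $S(\mm)$ with tame $\mm$. The last assertion of the theorem therefore follows from Proposition \ref{group} and Lemmas \ref{up} and \ref{exact}. Lemmas \ref{poly} and \ref{exact} give the Dehn functions $n^\alpha$.

Let $\mm$ be obtained from a counter machine by Lemma \ref{encode}. By (\ref{subadd}), multiplying $n$ by a constant changes $\tau(\lfloor\log_2n\rfloor)$ by a bounded amount. So Lemmas \ref{encode} and \ref{exact} give
\begin{equation}\label{formula}
\delta(n)\simeq n\bigl(1+\tau(\lfloor\log_2n\rfloor)\bigr),\qquad
\delta(n)=O\bigl(n(1+\tau(\lfloor\log_2n\rfloor))\bigr).
\end{equation}

Let $g$ be as in the theorem, and put $T_0(c)=\min\{t\in\N:g(t)\ge c\}$. This is a non-decreasing recursive function. Choose a counter machine $\cc$ that, given $c$, computes $T_0(c)$ in a counter that is initially empty. Then $T_0(c)\le T(c)<\infty$. Apply (\ref{formula}) to the machine $\cc^+$.

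By Lemma \ref{delay}(b), the non-decreasing function $\tau$ is unbounded. Since $\delta$ is non-decreasing, (\ref{formula}) implies $\delta(n)/n\to\infty$. On the other hand, suppose that a run of at most $t$ steps has $j+1\ge2$ marked steps. By Lemma \ref{delay}(a),
$$t\ge T(c_0+j)\ge T_0(j),$$
and so $j\le g(t)$. Thus $\tau(t)\le g(t)+1$, and $\delta(n)=O(ng(n))$.

It remains to realize the logarithmic functions. A counter machine with a single marked state that loops has $\tau(t)=t$, and gives $n\log n$.

For the other functions, suppose that $T_0\le T\le K'T_0$, where $T_0$ is non-decreasing and $K'\in\N$. Put
$$\varphi(t)=\max\Bigl\{j\ge0:\sum_{c=1}^j(T_0(c)+c)\le t\Bigr\}.$$
For the machine $\cc^+$, Lemma \ref{delay} and (\ref{subadd}) give
$$\tau(t)\le\varphi(t)+1,\qquad \varphi(t)\le\tau(KK't)\le KK'\tau(t).$$
So $\delta(n)\simeq n(1+\varphi(\lfloor\log_2n\rfloor))$.

We take for $T_0(c)$ the function $c^{k-1}$ with $k\ge2$, or $2^c$, or the tower of $c$ twos. A counter machine computes these by repeated multiplication, doubling and exponentiation, respectively. In each case the number of steps lies between the result and a constant multiple of it. The corresponding functions $\varphi(t)$ have orders $t^{1/k}$, $\log t$ and $\log^*t$. This gives the Dehn functions $n(\log n)^{1/k}$, $n\log\log n$ and $n\log^*n$. \qed

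\begin{rk}
The simplest example comes from the machine with one state $s$, modulus $2$, and the single marked instruction $(s,2,s,1)$, which halves an even number. Here $A(n)\le2n$ and $\kappa(n)=\lfloor\log_2n\rfloor$. The semigroup has $14$ generators and $8$ relations, embeds in a group, and has Dehn function $n\log n$.
\end{rk}

\begin{rk}
The finite group presentations with linear Dehn function form a recursively enumerable set \cite{Pa}. The corresponding statement for semigroups is false.

Indeed, given a counter machine $\mathcal D$, let $\cc$ on input $c$ run $\mathcal D$ on the inputs $1,\dots,c$ in turn. If $\mathcal D$ halts on all inputs, the function $\tau$ of $\cc^+$ is unbounded by Lemma \ref{delay}(b). If $\mathcal D$ does not halt on some input $c_*$, then $T(c)=\infty$ for all $c\ge c_*$, and $\tau\le c_*$ by Lemma \ref{delay}(a). By (\ref{formula}), the resulting semigroup has linear Dehn function exactly when $\mathcal D$ fails to halt on some input. Its presentation is computable from $\mathcal D$, and the set of such machines $\mathcal D$ is not recursively enumerable.
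\end{rk}

\end{document}
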